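\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\rows}{\mathcal{R}}

\begin{document}
\title{Necessary and Sufficient Conditions for Identifiability of the Hub Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hub model infers a latent network from observed groups. It is a Bernoulli mixture in which every group is recruited by one of its members, called the \textit{hub}. Zhao, Bickel and Weko (2020) proved that its parameters are identifiable if no recruitment probability equals one and any two possible hubs are told apart by a node that is never a hub. This paper replaces the second assumption by a necessary and sufficient condition, and describes all parameters that share a distribution. Every failure of identifiability is built, by two elementary operations, from two explicit families of matrices. One family comes from curves of genus one and the other from M\"obius transformations. As a consequence, when every node can be a hub, almost every asymmetric network is identifiable on five or more nodes, and almost none is on two, three or four. We obtain a corresponding description for the model with a \textit{null component}, provided that each hub differs from that component on at least one non-hub node.
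\end{abstract}

\section{INTRODUCTION}

Many networks of scientific interest cannot be observed edge by edge. What is recorded is who was seen with whom: the guests at a party, the animals in a herd, the sponsors of a bill. Such records are known as \textit{grouped data}, and the network behind them has to be inferred.

The \textit{hub model} of \cite{ZW} is a generative model for this task. A node $i$ is drawn with probability $\rho_i$ and recruits each other node $j$ independently with probability $A_{ij}$. Only the resulting group is observed. Nodes that can be drawn are \textit{leaders}, and the others are \textit{followers}. The model is a finite mixture of Bernoulli products, and such mixtures need not be identifiable \citep{GKRV}. Since $A_{ij}$ is to be read as the strength of a relationship, it matters exactly when the distribution of the groups determines it.

Two sufficient conditions are known. \cite{ZW} obtained identifiability by restricting the model to symmetric $A$. \cite{ZBW}, whose work appeared in extended form as \cite{He}, allowed asymmetric $A$. Their Theorem 1 assumes positive weights, off-diagonal entries below one, and that for any two leaders $i,i'$ some follower $k$ has $A_{ik}\neq A_{i'k}$. It does not apply when two leaders treat the followers alike. In particular it does not cover the original setting, in which there are no followers.

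Our first aim is to remove the assumption on followers. Under the two remaining assumptions we determine all parameters that give the same distribution as $(\rho,A)$, for any number of leaders and followers (Theorem \ref{thm:main}). The answer is governed by the graph of the pairs of nodes on which two such parameters differ. If that graph is 3-connected, the two networks are read off from $2$ points per node on a curve of genus one, and their distributions agree because of the residue theorem. Otherwise the networks belong to a second explicit family or decompose into smaller ones. This gives a necessary and sufficient condition for identifiability, and the exact number of nodes needed for generic identifiability.

Our second aim is to treat the variant with hubless groups. For it, \cite{ZBW} require in addition that each leader differ from the null component on two followers. We give a necessary and sufficient condition assuming only one such follower, and nothing about differences between leaders (Theorem \ref{thm:null}). The idea is to regard the null component as an extra leader in a model with signed weights.

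Several other lines of work are related. \cite{AMR} proved generic identifiability of Bernoulli mixtures with sufficiently many variables. Our generic statement for large networks is what their method would lead one to expect, but that method does not describe the exceptional parameters. Elliptic curves are a known cause of non-unique tensor decompositions \citep{BC,CO}. The residue identities that we use are classical. Identities of this kind between a matrix of the form $(h(x_i-x_j))$ and its transpose occur in integrable systems \citep{Ru,BB}. The main contribution here is the converse: the listed constructions account for all solutions, with no genericity or regularity assumption. The proof uses the classification of Gorenstein curves of genus one \citep{Sm} and the idea of non-separating ears \citep{Tu,CM}.

Sections \ref{sec:hub} and \ref{sec:null} treat the two models, each beginning with the setup. Section \ref{sec:ex} gives examples and Section \ref{sec:sum} lists what remains open. The longer proofs are in the Appendix.

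\section{THE ASYMMETRIC HUB MODEL}\label{sec:hub}
\subsection{Model setup}

Let $V=\{1,\dots,n\}$ be the nodes and $V_L=\{1,\dots,n_L\}$ the leaders, where $n_L=n$ is allowed. The parameter space $\mathcal P$ consists of probability vectors $\rho$ on $V_L$ and matrices $A\in[0,1]^{n_L\times n}$ with $A_{ii}=1$. A group $G\subseteq V$ has distribution
\[
\mathbb P(G=S)=\sum_{i\in V_L}\rho_i\prod_{j\in S}A_{ij}\prod_{j\notin S}(1-A_{ij}).
\]
We call $(\rho,A)$ \textit{identifiable} if no other point of $\mathcal P$ gives this distribution.

Suppose that all $\rho_i>0$ and that $A_{ij}<1$ for $j\neq i$. For a leader put $w_i=\mathbb P(G=\{i\})=\rho_i\prod_{j\neq i}(1-A_{ij})$, and for a follower put $w_i=1$. Define the normalized odds
\begin{equation}\label{eq:B}
B_{ij}=\frac{A_{ij}}{w_j(1-A_{ij})},\qquad j\neq i.
\end{equation}
The diagonal of $B$ is ignored throughout. Then
\begin{equation}\label{eq:p}
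\mathbb P(G=S)=p_B(S)\prod_{j\in S}w_j,\qquad\text{where}\quad p_B(S)=\sum_{i\in S\cap V_L}\ \prod_{j\in S\setminus\{i\}}B_{ij}.
\end{equation}

A \textit{clan} is a set $C$ of at least two leaders whose rows agree in every column outside $C$. It makes no difference whether the rows are those of $A$ or of $B$. We write $B_C$ for the $C\times C$ block of $B$.

\subsection{Networks with the same group probabilities}

A \textit{pair} on a finite set $U$ consists of two complex matrices $B,\tB$ indexed by $U\times U$. It is \textit{balanced} if $p_B(S)=p_{\tB}(S)$ for all $S\subseteq U$, every node of $U$ being counted as a leader. Restrictions of a balanced pair to subsets of $U$ are balanced. The sets of size two show that $D=\tB-B$ is skew-symmetric. The \textit{graph} $\Gamma$ of the pair joins $i$ and $j$ when $D_{ij}\neq0$. We now define two families of pairs and two operations.

\begin{definition}[Curve pairs]
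Choose one of the following sets of points, with its kernel $Z$.
\begin{enumerate}[label=\Roman*.]
\item The points are $t\in\C$, regarded as distinct if they differ modulo a lattice $\Lambda$. The kernel is $Z(t,s)=\zeta(t-s)$, where $\zeta$ is the Weierstrass zeta function of $\Lambda$.
\item The points are $(b,t)\in\{1,\dots,M\}\times(\C\setminus\{0\})$. For a constant $\eta\neq0$, the kernel $Z((b,t),(b',s))$ is $\eta t/(t-s)$ if $b=b'$, is $\eta$ if $b>b'$, and is $0$ if $b<b'$.
\item The points are $(b,t)\in\{1,\dots,M\}\times\C$. The kernel $Z((b,t),(b',s))$ is $1/(t-s)$ if $b=b'$ and is $0$ otherwise.
\end{enumerate}
Take $2|U|$ distinct points $u_j,v_j$ and constants $c_j$, $j\in U$. The resulting \textit{curve pair} is
\begin{equation}\label{eq:curve}
B_{ij}=\phi_j(u_i),\quad \tB_{ij}=\phi_j(v_i),\qquad\text{where}\quad\phi_j=c_j+Z(\cdot,u_j)-Z(\cdot,v_j).
\end{equation}
\end{definition}

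\begin{definition}[Book pairs]
Choose $k\neq l$ in $U$ and let $J=U\setminus\{k,l\}$. Take M\"obius transformations $\mu_j$, $j\in J$, with distinct poles $t_j=\tilde t_j\in\C\cup\{\infty\}$. Take any $t_k,\tilde t_k,t_l,\tilde t_l\in\C\cup\{\infty\}$ that are not poles. A \textit{book pair} has
\begin{equation}\label{eq:book}
B_{ij}=\mu_j(t_i),\quad\tB_{ij}=\mu_j(\tilde t_i),\qquad j\in J,\ i\neq j,
\end{equation}
and columns $k,l$ such that $D$ is skew-symmetric and $p_B(\{j,k,l\})=p_{\tB}(\{j,k,l\})$ for $j\in J$. Once $B_{kl},B_{lk},D_{kl}$ are chosen, $D$ is fixed, and the last requirement is one linear equation in $(B_{jk},B_{jl})$ for each $j$.
\end{definition}

\begin{definition}[Gluing and sliding]
Partition $U$ into nonempty sets $C_1,K,C_2$ with $|K|\le2$. A pair is a \textit{gluing} of its restrictions to $C_1\cup K$ and $C_2\cup K$ if there are $o_1\in\C^{C_1}$ and $o_2\in\C^{C_2}$ such that, in both matrices,
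\begin{itemize}
\item the rows indexed by $C_2$ equal $o_1$ on $C_1$, and those indexed by $C_1$ equal $o_2$ on $C_2$;
\item each row indexed by $K$ equals $o_1$ on $C_1$ or equals $o_2$ on $C_2$.
\end{itemize}
If a node $k$ has exactly two neighbors $i,j$ in $\Gamma$, a \textit{slide} at $k$ adds $\theta D_{ki}$ to the $(k,i)$ entry and $-\theta D_{kj}$ to the $(k,j)$ entry of both matrices, for some $\theta\in\C$. A pair is \textit{assembled} if it is obtained from curve pairs and book pairs by finitely many gluings and slides.
\end{definition}

\subsection{Identifiability under the hub model}

\begin{thm}\label{thm:main}
Assume
\begin{enumerate}[label=(\roman*)]
\item $\rho_i>0$ for $i=1,\dots,n_L$;
\item $A_{ij}<1$ for $i=1,\dots,n_L$ and $j\neq i$.
\end{enumerate}
The points of $\mathcal P$ with the same distribution as $(\rho,A)$ correspond bijectively, through \eqref{eq:B}, to the real nonnegative matrices $\tB$ obtained from $B$ as follows: choose disjoint clans, possibly none, and replace the block $B_C$ of each by a block $\tB_C$ such that $(B_C,\tB_C)$ is assembled.

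In particular, $(\rho,A)$ is identifiable if and only if there is no clan $C$ with an assembled pair $(B_C,\tB_C)$ in which $\tB_C$ is nonnegative and different from $B_C$.
\end{thm}

We make two remarks. First, nothing is assumed about the competing parameter beyond membership in $\mathcal P$. Second, the follower condition of \cite{ZBW} implies that there are no clans, so their Theorem 1 is a special case. Even the absence of clans is a weaker condition than theirs. For example, it holds when $n_L=3$, $n=4$, $A_{14}=A_{24}\neq A_{34}$ and $A_{13}\neq A_{23}$.

The substance of Theorem \ref{thm:main} is what happens inside a clan. This is settled by the next result, proved in the Appendix. A graph is 3-connected if it has at least four nodes and stays connected when at most two are deleted.

\begin{thm}\label{thm:structure}
Every assembled pair is balanced. Conversely, consider a balanced pair on at least two nodes whose graph $\Gamma$ is connected.
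\begin{enumerate}[label=(\alph*)]
\item If $\Gamma$ is 3-connected, the pair is a curve pair.
\item Otherwise it is a book pair or, after at most two slides at nodes of $K$, a gluing along a set $K$ of two smaller balanced pairs with connected graphs.
\end{enumerate}
By induction on the number of nodes, the pair is therefore assembled.
\end{thm}

The following proof begins by comparing small groups, as in \cite{ZW} and \cite{ZBW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\tilde\rho,\tilde A)$ give the same distribution. The singletons give $\tilde w_i=w_i>0$. So $(\tilde\rho,\tilde A)$ satisfies (i) and (ii), $\tB$ is defined, and $p_{\tB}=p_B$ by \eqref{eq:p}. Conversely, a nonnegative $\tB$ with $p_{\tB}=p_B$ comes from exactly one such parameter, namely
\[
\tilde A_{ij}=\frac{w_j\tB_{ij}}{1+w_j\tB_{ij}},\qquad\tilde\rho_i=w_i\prod_{j\neq i}(1+w_j\tB_{ij}).
\]
Here $\sum_i\tilde\rho_i=\sum_Sp_{\tB}(S)\prod_{j\in S}w_j=1$. It remains to solve $p_{\tB}=p_B$.

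By the sets of size two, $D=\tB-B$ vanishes in the follower columns and is skew-symmetric on $V_L$. Let $C$ be a component of its graph, let $ij$ be an edge in $C$, and let $k\in V\setminus C$. Then
\begin{equation}\label{eq:triple}
0=p_{\tB}(\{i,j,k\})-p_B(\{i,j,k\})=D_{ij}(B_{ik}-B_{jk}).
\end{equation}
Hence each component with at least two nodes is a clan. Its pair of blocks is balanced, and so is assembled by Theorem \ref{thm:structure}.

For the converse, partition $V_L$ into the chosen clans and singletons. For a part $C$ and $j\notin C$, let $B_{Cj}$ be the common value of $B_{ij}=\tB_{ij}$, $i\in C$. Then
\begin{equation}\label{eq:sum}
p_{\tB}(S)-p_B(S)=\sum_C\big\{p_{\tB}(S\cap C)-p_B(S\cap C)\big\}\prod_{j\in S\setminus C}B_{Cj},
\end{equation}
which vanishes because assembled pairs are balanced.
\end{proof}

Only small groups are needed to compare two given parameters.

\begin{prop}\label{prop:five}
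Under (i) and (ii), a point of $\mathcal P$ that gives the same probability as $(\rho,A)$ to every group of at most five nodes gives the same distribution.
\end{prop}

\subsection{Networks without ties and generic identifiability}

A square matrix has \textit{no ties} if the off-diagonal entries within each column are distinct. For such matrices the two operations are not needed.

\begin{thm}\label{thm:noties}
Let $m=|U|\ge5$.
\begin{enumerate}[label=(\alph*)]
\item If $B$ has no ties and $\tB\neq B$, then $(B,\tB)$ is balanced if and only if it is a curve pair or a book pair.
\item There is a nonzero polynomial that vanishes at every $B$ belonging to a balanced pair with $\tB\neq B$.
\end{enumerate}
\end{thm}

Part (a) gives a simple certificate of uniqueness. For three columns of $B$, form the $(m-3)\times8$ matrix of the square-free products of their entries in the other rows. For a curve pair its rank is at most six, because the products are values of functions with at most six prescribed simple poles. For a book pair the same holds if two of the columns are in $J$, because $1,\mu_j,\mu_{j'},\mu_j\mu_{j'}$ are linearly dependent. So a matrix without ties has no balanced partner but itself if two triples of columns, sharing at most one column, both give rank at least seven.

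\begin{cor}\label{cor:generic}
Let $n_L\ge2$. If $n_L<n$ or $n\ge5$, almost every point of $\mathcal P$ is identifiable. If $n_L=n\le4$, almost no point is.
\end{cor}

\begin{proof}
If $n_L<n$, almost every $A$ has no clans. If $n_L=n\ge5$, the rational map $(\rho,A)\mapsto B$ reaches every positive matrix: take all $w_i$ equal to the $w>0$ that solves $\sum_iw\prod_{j\neq i}(1+wB_{ij})=1$. So the polynomial of Theorem \ref{thm:noties}(b) pulls back to a nonzero rational function, whose zero set is null. If $n_L=n\in\{2,3,4\}$, there are $n^2-1$ parameters and only $2^n-2$ free probabilities. The Jacobian has constant rank on an open set of full measure, and there the fibers have positive dimension.
\end{proof}

\section{THE HUB MODEL WITH A NULL COMPONENT}\label{sec:null}
\subsection{Model setup}

This model has a further component, numbered $0$ and of weight $\rho_0$, in which each node $j$ appears independently with probability $A_{0j}$. We assume
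\begin{enumerate}[label=(\roman*)]
\item $\rho_i>0$ for $i=0,\dots,n_L$;
\item $A_{ij}<1$ for $i=0,\dots,n_L$ and $j\neq i$;
\item for every leader $i$ there is a follower $k$ with $A_{ik}\neq A_{0k}$.
\end{enumerate}
Let $\nu_i$ be the probability vector of the set of followers present under component $i$. In this section put
\[
w_i=\rho_i\prod_{j\in V_L\setminus\{i\}}(1-A_{ij}),\qquad h_i=w_i(\nu_i-\nu_0),\qquad a_{ij}=\frac{A_{ij}}{1-A_{ij}}\quad(j\in V_L\setminus\{i\}).
\]
By (iii), $h_i\neq0$ for every leader. Fix a real linear functional $\ell$ with $\sigma_i=\ell(h_i)\neq0$ for all leaders, and put $\sigma_0=w_0$ and $a_{i0}=w_i/\sigma_i$. Define a square matrix on $\{0\}\cup V_L$ by $B^+_{ij}=a_{ij}/\sigma_j$. Its entries may be negative. Clans of $B^+$ are defined as before, with $0$ counted as a leader.

\subsection{Identifiability under the hub model with a null component}

\begin{thm}\label{thm:null}
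Under (i)--(iii), a parameter $(\tilde\rho,\tilde A)$ gives the same distribution as $(\rho,A)$ if and only if
\begin{enumerate}[label=(\alph*)]
\item $\tilde w_0=w_0$, $\tilde\nu_0=\nu_0$, and $\tilde h_i=h_i$ for every leader $i$;
\item $\tB^+$ arises from $B^+$ by replacing the blocks of disjoint clans $C$ so that each $(B^+_C,\tB^+_C)$ is assembled;
\item $h_i/\sigma_i=h_j/\sigma_j$ whenever $i,j$ are leaders with $\tilde A_{ij}\neq A_{ij}$.
\end{enumerate}
Thus $(\rho,A)$ is identifiable if and only if no parameter with $\tB^+\neq B^+$ satisfies (a)--(c).
\end{thm}

Condition (a) makes every $\tilde w_i$ positive, so that $\tB^+$ is defined. The theorem contains the identifiability result of \cite{ZBW} for this model. Indeed, suppose that leader $i$ differs from component $0$ on two followers, by $\delta$ and $\delta'$. The centered moments of $h_i$ include $w_i\delta$, $w_i\delta'$ and $w_i\delta\delta'$. So $h_i$ determines $w_i$ and $\nu_i$, and $h_j$ is proportional to $h_i$ only if $\nu_j=\nu_i$. Under their assumptions, (a)--(c) therefore force $\tB^+=B^+$.

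\begin{cor}\label{cor:null}
Suppose there is exactly one follower and at least one leader. Then almost every parameter is identifiable if $n\ge5$, and almost none is if $n\le4$.
\end{cor}

\section{EXAMPLES}\label{sec:ex}

Both examples have $n_L=n\ge3$.

\textit{A network that cannot be told from its reverse.} Take a curve pair of type III with $M=1$, $u_j=j$, $v_j=j+1/2$ and $c_j=2$. Then
\[
B_{ij}=2-\frac1{(i-j)(2i-2j-1)},\qquad\tB_{ij}=B_{ji}.
\]
These matrices are positive and have no ties. With equal $w_i$, chosen as in the proof of Corollary \ref{cor:generic}, the networks $A$ and $A^{\top}\neq A$ produce the same groups for suitable weights $\rho$ and $\tilde\rho$. So distinctness of the entries does not ensure identifiability, however large $n$ is.

\textit{Paths are never identifiable.} Suppose that $A_{ij}>0$ exactly when $|i-j|\le1$. Choose $e_1$ large, define $e_2,\dots,e_{n-1}$ by $B_{i,i-1}e_{i-1}-B_{i,i+1}e_i=1$, and put $D_{i,i+1}=-D_{i+1,i}=1/e_i$, with all other entries zero. The recursion says that $\tB_{i,i-1}\tB_{i,i+1}=B_{i,i-1}B_{i,i+1}$. The pair is obtained by gluing book pairs on the sets $\{i-1,i,i+1\}$. All $e_i$ are large, so $\tB$ is nonnegative.

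\section{SUMMARY AND DISCUSSION}\label{sec:sum}

We have described every parameter of the hub model that is observationally equivalent to one with positive weights and off-diagonal entries below one. This gives a necessary and sufficient condition for identifiability. It shows that from five nodes on, neither symmetry nor followers are needed outside an explicit null set. The description carries over to the null component when each leader differs from it on a follower.

Three questions remain. First, the condition parametrizes the unidentifiable networks, but we have not given an efficient algorithm that decides it for an arbitrary matrix. Second, we have not treated true parameters with off-diagonal entries equal to one. That problem contains the unrestricted Bernoulli mixture, which is the case where every leader attends every group. Third, Theorem \ref{thm:null} does not cover a leader that agrees with the null component on all followers.

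\section*{Appendix}

\subsection*{Residues}

Fix a pair on $U$. The \textit{rows} of node $i$ are row $u_i$ of $B$ and row $v_i$ of $\tB$. Let $\rows(S)$ be the set of the $2|S|$ rows of the nodes in $S$, and let $y_j(P)$ be the entry of the row $P$ in column $j$. Let $L(S)$ be the space of polynomials in $y_j$, $j\in S$, of degree at most one in each variable. For $f\in L(U)$ define
\[
\res_{u_i}f=\frac{\partial f}{\partial y_i}(u_i),\qquad\res_{v_i}f=-\frac{\partial f}{\partial y_i}(v_i).
\]
Call $f$ \textit{residue-free} if all these numbers vanish. The residues of $\prod_{j\in S}y_j$ add up to $p_B(S)-p_{\tB}(S)$. So the pair is balanced exactly when the residues of every $f\in L(U)$ add up to zero. In that case, for disjoint $S,N$ and for $f\in L(S)$, $g\in L(N)$,
\begin{equation}\label{eq:rec}
\sum_{P\in\rows(S)}g(P)\res_Pf+\sum_{P\in\rows(N)}f(P)\res_Pg=0.
\end{equation}

A \textit{shift} adds one constant to a column of both matrices. A \textit{flip} at $k$ exchanges $u_k$ with $v_k$ and negates column $k$ of both matrices. Both preserve balance, the graph, and the class of curve pairs. Shifts also preserve book pairs and gluings and commute with slides. A set of nodes is \textit{connected} if it is nonempty and induces a connected subgraph of $\Gamma$.

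\begin{lemma}\label{lem:basic}
Let the pair be balanced and let $N$ be connected.
\begin{enumerate}[label=(\alph*)]
\item Every vector indexed by $\rows(N)$ with sum zero is the residue vector of some $g\in L(N)$ of degree at most two.
\item A residue-free $q\in L(U\setminus N)$ is constant on $\rows(N)$.
\item If $s\notin N$ has no neighbor in $N$, then $y_s$ is constant on $\rows(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero residues of $y_j$ are $1$ at $u_j$ and $-1$ at $v_j$. For an edge $jk$, those of $(y_j-B_{kj})(y_k-B_{jk})/D_{jk}$ are $-1$ at $v_j$ and $1$ at $v_k$. This proves (a). For $f=q$ or $f=y_s$, the first sum in \eqref{eq:rec} vanishes for every $g$. Now (a) gives (b) and (c).
\end{proof}

The point sets I--III are the smooth points of a compact curve $X$ with a differential $\omega$.
\begin{itemize}
\item In type I, $X=\C/\Lambda$ and $\omega=dt$.
\item In type II, $X$ consists of $M$ spheres, with $\infty$ on each joined to $0$ on the next in cyclic order, and $\omega=dt/(\eta t)$.
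\item In type III, $X$ consists of $M$ spheres joined at $\infty$, and $\omega=dt$. The point $\infty$ is singular even if $M=1$.
\end{itemize}
A \textit{function on $X$} is meromorphic on every component and has a single finite value at each singular point. In type III its expansions $f_0+\alpha_b/t+\cdots$ at $\infty$ must also satisfy $\sum_b\alpha_b=0$. These functions form a ring, and one without poles is constant. The residues of $f\omega$ at the singular points cancel, so its residues at smooth points add up to zero. We refer to this as the residue theorem. Each $\phi_j$ in \eqref{eq:curve} is a function on $X$. Its only poles are simple ones at $u_j$ and $v_j$, where $\phi_j\omega$ has residues $1$ and $-1$.

\begin{proof}[Proof that assembled pairs are balanced]
For a curve pair, $\res_Pf$ is the residue of $f(\phi)\omega$ at the point $P$, and the residue theorem applies.

For a book pair and $I\subseteq J$, put
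\[
q_I=\prod_{j\in I}y_j-\sum_{j\in I}y_j\prod_{j'\in I\setminus\{j\}}\mu_{j'}(t_j)-\gamma_I.
\]
After the substitution $y_j=\mu_j(t)$ this has no poles, so it vanishes identically in $t$ for a suitable constant $\gamma_I$. Then $q_I$ is residue-free and is zero at the rows of $k$ and $l$. Hence $q_Ir$ is residue-free for all $r\in L(\{k,l\})$. Modulo such products, every polynomial is a sum of monomials with at most one variable from $J$. Their residues add up to zero by the definition of a book pair.

For a gluing, let $f\in L(C_1)$ vanish at $o_1$, let $g\in L(C_2)$ vanish at $o_2$, and let $r\in L(K)$. Then $fgr$ is residue-free. These products span $L(U)$ together with $L(C_1\cup K)$ and $L(C_2\cup K)$. So a gluing of balanced pairs is balanced.

A slide at $k$ changes only the rows of $k$, which agree outside the columns $i,j$. It preserves $D_{ki}$, $D_{kj}$ and $\tB_{ki}\tB_{kj}-B_{ki}B_{kj}$. Hence it preserves $p_{\tB}-p_B$.
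\end{proof}

\subsection*{The 3-connected case}

Throughout this part the pair is balanced and $\Gamma$ is 3-connected. We construct the curve on a cycle of $\Gamma$ and then add one node at a time.

Let $S$ be connected with $|S|\ge3$. A \textit{marked curve} for $S$ is a representation \eqref{eq:curve} of the restriction to $S$ in which every component of $X$ contains one of the \textit{marked points} $u_j,v_j$, $j\in S$. Write $\phi=(\phi_j)_{j\in S}$. Lemma \ref{lem:basic}(a) and the residue theorem give the following fact.
\begin{equation}\label{eq:RR}
\parbox{0.85\textwidth}{Every function on $X$ whose only poles are simple poles at marked points equals $g(\phi)$ for some $g\in L(S)$.}
\end{equation}

Given distinct unmarked points $u,v\in X$, we define a curve $X_{uv}$ of the same type. At each of $u,v$ that is singular, insert a new sphere, and replace that point by a smooth point of the new sphere. In type II the sphere enters the cycle at the given singular point. In type III it is attached at $\infty$. Functions on $X$ extend to $X_{uv}$ as constants on the new spheres, and the $\phi_j$ keep the form \eqref{eq:curve}. Let
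\[
\psi=c+Z(\cdot,u)-Z(\cdot,v)\quad\text{on }X_{uv}.
\]
The residue theorem for $f(\phi)\psi$ reads
\begin{equation}\label{eq:psi}
\sum_{P\in\rows(S)}\psi(P)\res_Pf+f(\phi(u))-f(\phi(v))=0,\qquad f\in L(S).
\end{equation}

\begin{lemma}\label{lem:embed}
The map $\phi$ is injective on the unmarked points, and has nonzero derivative at the smooth ones.
\end{lemma}

\begin{proof}
Suppose $\phi(u)=\phi(v)$ with $u\neq v$. By \eqref{eq:psi} and Lemma \ref{lem:basic}(a), $\psi$ has the same value at all marked points, of which there are at least six. By the formulas for $Z$, a value that $\psi$ takes at a smooth point of a component containing one of its poles is taken at no more than two points. Hence both poles are on new spheres. So $X$ has type II, and the new spheres cut the cycle into two arcs. Each arc contains a marked point, and $\psi$ takes different constant values on the two arcs. This is a contradiction.

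Let $u$ be smooth. If $X$ is reducible, take a marked point $P$ on the component of $u$ and a marked point $Q$ on another. The function $Z(\cdot,P)-Z(\cdot,Q)$ has degree one on the component of $u$ and is a polynomial in $\phi$ by \eqref{eq:RR}. So $\phi'(u)\neq0$. If $X$ is irreducible, $\chi=\partial_sZ(\cdot,s)|_{s=u}$ is a function of degree two with a double pole at $u$, and $\chi\omega$ has no residue there. If $\phi'(u)=0$, the residue theorem for $f(\phi)\chi$ makes $\chi$ constant on the marked points, which is impossible.
\end{proof}

An \textit{ear} of $S$ is a minimal connected subset $E$ of $U\setminus S$ with at least two neighbors in $S$. By minimality it is a single node or an induced path $k_1,\dots,k_r$ with $r\ge2$. In the second case the only edges between $E$ and $S$ are $ik_1$ and $k_ri'$ for some $i\neq i'$. The next lemma is a form of the non-separating ear principle of \cite{Tu} and \cite{CM}.

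\begin{lemma}\label{lem:ear}
If $|S|\ge2$ and $U\setminus S$ is connected, then $S$ has an ear $E$ such that $U\setminus(S\cup E)$ is connected or empty.
\end{lemma}

\begin{proof}
Ears exist because $\Gamma$ has no cut node. Assume that $U\setminus S$ is not itself an ear. Choose an ear $E$ and a component $N$ of $U\setminus(S\cup E)$ with $|N|$ as large as possible. Call a node of $E$ a \textit{foot} if it has a neighbor in $N$. There is at least one foot. By maximality, for any foot $x$, no connected set avoiding $S\cup N\cup\{x\}$ has two neighbors in $S$.

Suppose there is another component $N'$. It has at least three neighbors and at most one of them is in $S$. So it has two in $E$, and $E$ is a path. Put $k_0=i$ and $k_{r+1}=i'$. For a foot $x$, the set $N'$ is joined to $i$ or $i'$ through $E\setminus\{x\}$. Hence $N'$ has no neighbor in $S\setminus\{i,i'\}$. Moreover, no foot lies strictly between two neighbors of $N'$ on the path $k_0,\dots,k_{r+1}$, since it could be bypassed through $N'$.

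The feet cut this path into segments, and each component other than $N$ thus has all its neighbors in one segment. The two ends of the segment of $N'$ then separate $N'$ from $N$, contrary to 3-connectivity.
\end{proof}

Call $S$ \textit{good} if it has a marked curve such that every row outside $\rows(S)$, restricted to the columns in $S$, is the image under $\phi$ of an unmarked point. That point may be singular, and it is unique by Lemma \ref{lem:embed}. We say that the row \textit{lies at} it.

We use the following classification \citep[Sections 2 and 3.1]{Sm}. A reduced connected projective Gorenstein curve of arithmetic genus one without a disconnecting nodal singularity is smooth, or is an irreducible rational nodal curve, or is a cycle of smooth rational curves, or consists of $M\ge1$ rational curves whose only singularity is a common elliptic $M$-fold point. These are the curves of types I--III, with the functions described above. The hypotheses hold for a reduced connected projective curve with trivial dualizing sheaf. Indeed, at a disconnecting nodal singularity a generating differential would violate the residue theorem on either side.

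\begin{lemma}\label{lem:cycle}
If $S$ induces a cycle and $N=U\setminus S$ is connected, then $S$ is good.
\end{lemma}

\begin{proof}
Number the cycle $1,\dots,m$, with indices taken modulo $m$.

\textit{Cases $m=3,4$.} We define a subscheme $X\subset(\mathbb P^1)^m$ that contains the restrictions of the rows of $N$.

For $m=3$, the residue-free polynomials in $L(S)$ form a space of dimension $8-5=3$, and they are constant on $\rows(N)$. Let $Q,Q'$ be a basis of those that vanish there. They define $X$, each with multidegree $(1,1,1)$. Their derivatives in $y_j$ are linearly independent, because the residue-free polynomials in two adjacent variables are constants.

For $m=4$, shift each $y_j$ so that it vanishes at the rows of $j+2$. Then $y_1y_3$ and $y_2y_4$ are residue-free. By Lemma \ref{lem:basic}(b) and 3-connectivity, they take constant values $\gamma$ and $\gamma'$ at all rows where they are defined. The polynomial
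\[
g=\sum_j(y_j-B_{j+1,j})(y_{j+1}-B_{j,j+1})/D_{j,j+1}
\]
is residue-free, so it has a constant value $\gamma''$ on $\rows(N)$. Define $X$ by $y_1y_3=\gamma$, $y_2y_4=\gamma'$ and $g=\gamma''$, with multidegrees $(1,0,1,0)$, $(0,1,0,1)$ and $(1,1,1,1)$. On $y_1=\infty$ these equations become $y_3=0$, $y_2y_4=\gamma'$ and $\partial g/\partial y_1=0$. The last is a nonzero equation in $y_2,y_4$ with no $y_2y_4$ term. The other $y_j$ behave in the same way.

In both cases $X\cap\{y_j=\infty\}$ is therefore cut out in $\mathbb P^1\times\mathbb P^1$ by two independent forms of bidegree $(1,1)$ in $y_{j-1},y_{j+1}$. They vanish at $u_j$ and $v_j$, which differ in both coordinates. So they span all such forms, and the intersection consists of these two reduced points. Every irreducible component of $X$ has positive dimension and so meets some $\{y_j=\infty\}$. At such a point $X$ is smooth of dimension one. Hence $X$ is a generically reduced complete intersection curve, and is therefore reduced. The multidegrees add up to $(2,\dots,2)$, so its dualizing sheaf is trivial. Each connected component is thus of type I, II or III.

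The function $y_j$ has just two poles, $u_j$ and $v_j$, and both are simple. By the residue theorem they lie on one connected component, with residues $\pm r_j\neq0$. The function $y_{j+1}$ is not constant on that component, so its poles lie there too. Hence $X$ is connected. The residue theorem for $y_jy_{j+1}$ gives $(r_j-r_{j+1})D_{j,j+1}=0$. Rescaling $t$ or $\eta$ makes all $r_j=1$. Then $y_j$ has the form \eqref{eq:curve}, and $S$ is good.

\textit{Case $m\ge5$.} By Lemma \ref{lem:basic}(c), shift $y_j$ so that it vanishes at the rows of $S\setminus\{j-1,j,j+1\}$. For nonadjacent $j,j'\in S$, the product $y_jy_{j'}$ is residue-free, and so is constant on $\rows(U\setminus\{j,j'\})$. The constant is zero, since $j$ has a second non-neighbor on the cycle. After flips we may thus assume that, within $S$, the row $v_j$ is nonzero only in column $j+1$ and the row $u_j$ only in column $j-1$. By skew-symmetry, $y_{j+1}(v_j)=y_j(u_{j+1})=d_j$ for some $d_j\neq0$.

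The polynomial $\sum_j(y_j-y_jy_{j+1}/d_j)$ is residue-free. Let $\eta$ be its value on $\rows(N)$. Every row of $N$ then lies on one of the $m$ conics
\[
y_j+y_{j+1}-y_jy_{j+1}/d_j=\eta,\qquad y_s=0\ \text{ for }s\in S\setminus\{j,j+1\}.
\]
If $\eta=0$, use type III, with $v_j=0$ and $u_{j+1}=-1/d_j$ on sphere $j$ and all $c_j=0$. On that sphere $(\phi_j,\phi_{j+1})=(-1/t,\,1/(t+1/d_j))$.

If $\eta\neq0$, use type II with $c_1=\eta$ and the other $c_j=0$. Put $v_j=1$ and $u_{j+1}=\tau_j=1-\eta/d_j$ on sphere $j$. On that sphere $(\phi_j,\phi_{j+1})=(\eta/(1-t),\,\eta t/(t-\tau_j))$. When $d_j=\eta$, the conic is the pair of lines $y_j=\eta$ and $y_{j+1}=\eta$. We then use two consecutive spheres, the first carrying $u_{j+1}$ and the second $v_j$.

In each case $\phi$ parametrizes the conics and reproduces the rows of $S$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $S$ be good, let $k\notin S$, and let $N=U\setminus(S\cup\{k\})$ be connected or empty. Suppose that one of the following holds:
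\begin{enumerate}[label=(\Alph*)]
\item $k$ has at least two neighbors in $S$;
\item $k=k_1$ for an ear $E=\{k_1,\dots,k_r\}$ from $i$ to $i'$ with $r\ge2$, and the sets $S\setminus\{i\}$, $S\setminus\{i'\}$ and $N\setminus E$ are connected.
\end{enumerate}
Then $S\cup\{k\}$ is good.
\end{lemma}

\begin{proof}
We regard elements of $L(S)$ as functions on $X$ through $\phi$.

\textit{Step 1: a comparison.} Let $F$ be disjoint from $S$. Let $h\in L(F)$ have residues $1$ and $-1$ at two rows lying at distinct points $u$ and $v$, and no other nonzero residue. Compare \eqref{eq:psi} with \eqref{eq:rec} for $f$ and $h$. By Lemma \ref{lem:basic}(a), $h-\psi$ is constant on $\rows(S)$. Choose the constant in $\psi$ so that $h=\psi$ there.

Let $L_0=\{f\in L(S):f(u)=f(v)=0\}$. For $f\in L_0$, \eqref{eq:RR} gives $g\in L(S)$ with $f\psi=g$ on $X_{uv}$; the proof of \eqref{eq:RR} applies equally on that curve. The polynomial $fh-g$ is residue-free. So if $N'$ is connected and disjoint from $S\cup F$, the number
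\[
\kappa(f)=f(R)h(R)-g(R)
\]
is the same for all $R\in\rows(N')$. The linear functional $\kappa$ on $L_0$ can be computed from any such row:
\begin{equation}\label{eq:kappa}
\kappa(f)=\begin{cases}
\{h(R)-\psi(R)\}f(R)&\text{if $R$ lies at neither $u$ nor $v$,}\\
\beta_Rf'(R),\ \text{with }\beta_R\neq0,&\text{if $R$ lies at $u$ or $v$ and that point is smooth,}\\
0&\text{if $R$ lies at $u$ or $v$ and that point is singular.}
\end{cases}
\end{equation}
The last case holds because $f$ vanishes on the new sphere.

Now take $h=y_k$ and $N'=N$. The rows of $k$ lie at distinct points $u,v$, since $k$ has a neighbor in $S$. With $\phi_k=\psi$, the curve $X_{uv}$ is a marked curve for $S\cup\{k\}$. If $N$ is empty we are done. Call a row $R$ of $N$ \textit{placed} if it lies at neither $u$ nor $v$ and $y_k(R)=\psi(R)$, or if it lies at a singular point among $u,v$. A placed row lies on $X_{uv}$, because $\psi$ takes every finite value on a new sphere. We must show that all rows of $N$ are placed.

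\textit{Step 2: $\kappa=0$.} Suppose not. If all rows of $N$, restricted to $S$, lay on a line parallel to some $y_s$-axis, then $\{s,k\}$ would separate $S\setminus\{s\}$ from $N$. So there are rows $R,R'$ of $N$ that differ in two coordinates $s_1,s_2\in S$.

Consider four functionals on the polynomial ring in $y_s$, $s\in S$. Two are evaluation at $u$ and at $v$. The others are evaluation or differentiation at $R$ and at $R'$, as in \eqref{eq:kappa}. By Lemma \ref{lem:embed}, their common kernel is an ideal of codimension four. Let $\mathcal A$ be the quotient algebra and $W$ the image of $L(S)$ in it. On $L_0$ the last two functionals are nonzero multiples of $\kappa$. Therefore $\dim W=3$, and $W=\ker\lambda$ for a combination $\lambda$ of the four functionals in which the last two have nonzero coefficients.

Let $I$ be the largest ideal of $\mathcal A$ contained in $W$. Build $W/I$ from the constants by adjoining the variables one at a time, so that a subspace $W'$ is replaced by $W'+y_sW'$. If the dimension does not grow at $y_s$, then $y_s$ preserves $W'$, and hence preserves $W/I$. It then acts on $\mathcal A/W$ as a scalar $\gamma$, so $y_s-\gamma\in I$. Thus at most $\dim(W/I)-1\le2$ variables are nonconstant modulo $I$.

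The variables $y_{s_1}$ and $y_{s_2}$ are nonconstant modulo $I$. Indeed, for any $\gamma$, the element $y_{s_1}-\gamma$ is invertible in the local factor of $\mathcal A$ at $R$ or at $R'$, and $\lambda$ is nonzero on both factors; the same holds for $y_{s_2}$. It follows that $I=0$ and that every other $y_s$ is constant in $\mathcal A$. For such $s$, the polynomial $f=y_s-y_s(u)$ is in $L_0$ and $\kappa(f)=0$. Since $\kappa\neq0$, \eqref{eq:kappa} shows that $f$ vanishes on all rows of $N$. So $s$ has no neighbor outside $S$. Then $\{s_1,s_2\}$ separates $\Gamma$, a contradiction.

By \eqref{eq:kappa}, a row $R$ away from $u,v$ is now placed if some $f\in L_0$ has $f(R)\neq0$. Also, no row lies at a smooth point among $u,v$ at which some $f\in L_0$ has nonzero derivative.

\textit{Step 3: case (A).} Here $\phi(u)$ and $\phi(v)$ differ in at least two coordinates. The polynomials $(y_s-y_s(u))(y_{s'}-y_{s'}(v))$ with $s\neq s'$ belong to $L_0$ and have no common zero besides these two points. If $u$ is smooth, choose $s$ with $\phi_s'(u)\neq0$ and then $s'\neq s$ with $y_{s'}(u)\neq y_{s'}(v)$. The corresponding polynomial has nonzero derivative at $u$. The same applies at $v$. So all rows are placed.

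\textit{Step 4: case (B).} Let $E'=E\setminus\{k\}$. By Lemma \ref{lem:basic}(c), we can shift the columns in $S$ so that the rows of $E$ vanish on $S\setminus\{i,i'\}$, the rows of $E\setminus\{k_r\}$ vanish at $i'$, and the rows of $E'$ vanish at $i$. In particular $\phi(u)$ and $\phi(v)$ are on the $y_i$-axis.

By the same lemma, $\psi$ takes a single value $\beta$ on $\rows(S\setminus\{i\})$. For $s\in S\setminus\{i\}$, the function $\phi_s(\psi-\beta)$ has no poles and vanishes at the marked points of a third node of $S$. So it is zero. Since $k$ is adjacent to $i$, the function $\psi-\beta$ is nonzero at $u_i$ or $v_i$. On the component $Y$ of $X$ through that point, all $\phi_s$ with $s\neq i$ therefore vanish. By Lemma \ref{lem:embed}, $\phi_i$ has degree one on $Y$, and $\phi$ identifies the unmarked part of $Y$ with the $y_i$-axis. The same argument for $k_r$ shows that the $y_{i'}$-axis is the image of another component. Hence the origin is the image of a singular point $o\in Y$. Rows of $N$ not on $Y$ are placed, by taking $f=y_s$ for a suitable $s\neq i$.

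For $j\in E'$, shift $y_j$ so that it vanishes on $\rows(S\setminus\{i'\})$. Then $y_iy_j$ is residue-free, so it is constant on $\rows(U\setminus\{i,j\})$. The rows of $S\setminus\{i,i'\}$ show that the constant is zero. Thus:
\begin{equation}\label{eq:vanish}
\parbox{0.85\textwidth}{All $y_j$, $j\in E'$, vanish at the rows of $i$, and at every row of $k$ or of $N\setminus E$ that lies on $Y\setminus\{o\}$.}
\end{equation}
As $k$ is adjacent to $k_2$, one row of $k$ lies at $o$. After a flip at $k$ we may assume $u=o$. Rows at $o$ are then placed, and this includes every row of $E'$ on $Y$.

It remains to treat a row $R$ of $N\setminus E$ on $Y\setminus\{o\}$. Choose a row $P$ of $k_r$ with $y_{i'}(P)\neq0$. By Lemma \ref{lem:basic}(a), some $h\in L(E)$ has residues $1$ at $P$, $-1$ at $v_k$ and $0$ elsewhere. Apply Step 1 to this $h$ with $N'=N\setminus E$, and call the results $\psi^*$ and $\kappa^*$.

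Since $\{i,i'\}$ does not separate $\Gamma$, there are $s\in S\setminus\{i,i'\}$ and a row $R_0$ of $N\setminus E$ with $y_s(R_0)\neq0$. Computing at $R$ gives $\kappa^*(y_s)=0$, because $\phi_s$ vanishes on $Y$. Computing at $R_0$ then gives $h(R_0)=\psi^*(R_0)$, so $\kappa^*=0$.

Take $f=y_i-y_i(v)+\alpha y_{i'}$, with $\alpha$ chosen so that $f(P)=0$. On $Y$ its only zero is a simple one at $v$. By \eqref{eq:kappa}, either $R$ lies at $v$ and $v$ is singular, in which case $R$ is placed, or $R$ does not lie at $v$ and $h(R)=\psi^*(R)$. Consider the second case. By \eqref{eq:vanish} and the residue of $h$ at $v_k$, setting $y_j=0$ for all $j\in E'$ turns $h$ into $y_k+\gamma$ for a constant $\gamma$. The function $\psi^*-\psi$ has no pole on $Y$. At the marked point of $Y$ it equals $h-y_k=\gamma$, so it equals $\gamma$ on all of $Y$. Therefore $y_k(R)=h(R)-\gamma=\psi(R)$, and $R$ is placed.
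\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(a)]
Let $S_0$ consist of the ends of an edge. Lemma \ref{lem:ear} gives a chain $S_0\subset S_1\subset\cdots$ ending in $U$, in which each set arises by adding an ear and has connected or empty complement. The set $S_1$ induces a cycle, so $S_1\neq U$, and $S_1$ is good by Lemma \ref{lem:cycle}. Each $S_a$ with $a\ge1$ induces a 2-connected graph.

Add the nodes of the next ear in order. If the ear has more than one node, each of its nodes has a neighbor in $U\setminus S_{a+1}$, since all degrees are at least three. So the complements remain connected. Lemma \ref{lem:step} applies in case (B) to every node of the ear but the last, and in case (A) to the last. Hence $U$ is good, which means that the pair is a curve pair.
\end{proof}

\subsection*{Small separating sets}

\begin{proof}[Proof of Theorem \ref{thm:structure}(b)]
A balanced pair on two or three nodes is a book pair, with $\mu_j(t)=t$ in the second case. So let $|U|\ge4$, and let $K$ be a separating set of minimum size, so that $|K|\le2$. Let $W_1,\dots,W_m$ be the components of $U\setminus K$. Each node of $K$ has a neighbor in every $W_a$. By Lemma \ref{lem:basic}(c), for $a\neq b$ the rows of $W_a$ have a common restriction $o_{ab}$ to $W_b$.

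Fix $k\in K$ and take $f_a\in L(W_a)$. Applying \eqref{eq:rec} to $y_k$ and each $f_a$, and then to $y_k$ and $\prod_af_a$, gives
\[
\prod_af_a(u_k)-\prod_af_a(v_k)=\sum_a\{f_a(u_k)-f_a(v_k)\}\prod_{b\neq a}f_b(o_{ab}).
\]
Choose $e_a\in L(W_a)$ with $e_a(u_k)=1$ and $e_a(v_k)=0$, and put $\lambda_{ab}=e_b(o_{ab})$. Taking all but two or three factors equal to one, we obtain
\begin{gather}
\lambda_{ab}+\lambda_{ba}=1,\qquad f(o_{ab})=\lambda_{ab}f(u_k)+\lambda_{ba}f(v_k)\quad\text{for }f\in L(W_b),\label{eq:two}\\
\lambda_{ab}\lambda_{bc}\lambda_{ca}+\lambda_{ba}\lambda_{cb}\lambda_{ac}=0.\label{eq:three}
\end{gather}
For \eqref{eq:three}, subtract $\lambda_{ab}\lambda_{ac}+\lambda_{ba}\lambda_{bc}+\lambda_{ca}\lambda_{cb}=1$ from the product of the three identities of the form $\lambda_{ab}+\lambda_{ba}=1$. Applying \eqref{eq:two} to $y_j$, $y_{j'}$ and $y_jy_{j'}$ gives $\lambda_{ab}\lambda_{ba}D_{kj}D_{kj'}=0$ for distinct $j,j'\in W_b$. There are two possibilities for $k$.

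We call $k$ \textit{split} if some $\lambda_{ab}=0$. The relation $\lambda_{ab}\neq0$ is total by \eqref{eq:two} and transitive by \eqref{eq:three}. So the components fall into two nonempty groups, with $\lambda_{ab}=1$ for $a$ in the first and $b$ in the second. Let $C_1$ and $C_2$ be their unions. By \eqref{eq:two}, the rows of $C_1$ agree with $u_k$ on $C_2$, and the rows of $C_2$ agree with $v_k$ on $C_1$.

We call $k$ \textit{rational} if no $\lambda_{ab}$ vanishes. By \eqref{eq:three}, $-\lambda_{ab}/\lambda_{ba}=t_a/t_b$ for some nonzero numbers $t_a$. They are distinct, and $\lambda_{ab}=t_a/(t_a-t_b)$. The node $k$ has exactly one neighbor $j_b$ in $W_b$, and $o_{ab}$, $u_k$, $v_k$ agree on $W_b\setminus\{j_b\}$. Their entries in column $j_b$ are $\mu_b(t_a)$, $\mu_b(\infty)$, $\mu_b(0)$ for a M\"obius transformation $\mu_b$ with pole $t_b$.

\textit{Case 1: $K=\{k\}$.} If $k$ is split, the pair is a gluing along $\{k\}$. Suppose $k$ is rational. If some $W_b\neq\{j_b\}$, the pair is a gluing along $\{k,j_b\}$, with one side equal to $W_b\setminus\{j_b\}$. Otherwise it is a book pair, with any other node as $l$.

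\textit{Case 2: $K=\{k,l\}$, $m\ge3$, and both nodes are rational.} For fixed $b$, the points $o_{ab}$ are distinct, and so they determine the coordinate $j_b$. Hence $k$ and $l$ have the same unique neighbor in $W_b$. As $\Gamma$ has no cut node, $W_b=\{j_b\}$. The nodes $k$ and $l$ give two systems $(t_a,\mu_a)$. Change the variable in the second by a M\"obius transformation so that $t_1,t_2,t_3$ agree. The two versions of $\mu_1$ then agree at three points and so coincide. Consequently all $t_a$ agree, and then all $\mu_a$ agree. The pair is a book pair.

\textit{Case 3: $K=\{k,l\}$, and either $m=2$ or one node is split.} Now $U\setminus K=C_1\cup C_2$, where the rows of each side have a common restriction to the other. Shift these restrictions to zero. The derivation of \eqref{eq:two} applies with $C_1,C_2$ in place of the components, for each node of $K$. If $\lambda_{12}\in\{0,1\}$ for a node, its rows satisfy the condition for a gluing.

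Suppose that $\lambda_{12}\notin\{0,1\}$ for $k$. Then $k$ has exactly one neighbor $i\in C_1$ and one neighbor $j\in C_2$. Within $C_1\cup C_2$, both rows of $k$ are nonzero exactly in columns $i$ and $j$. Note that $y_{i'}y_{j'}$ is residue-free for all $i'\in C_1$ and $j'\in C_2$.

If $k$ and $l$ are not adjacent, slide at $k$ to make $y_i(u_k)=0$. Then $y_i(v_k)\neq0$. By Lemma \ref{lem:basic}(b), $y_iy_j$ has the same value at $u_k$ and $v_k$, so $y_j(v_k)=0$. The rows of $k$ now satisfy the condition for a gluing. Treat $l$ in the same way if necessary.

If $k$ and $l$ are adjacent, each $y_{i'}y_{j'}$ is constant on $\rows(K)$. So $y_iy_j=\gamma\neq0$ at all four rows, and their other entries in $C_1\cup C_2$ vanish. As $\Gamma$ has no cut node, $C_1=\{i\}$ and $C_2=\{j\}$. The pair is a book pair with $\mu_i(t)=t$ and $\mu_j(t)=\gamma/t$.

In each gluing found above, both restrictions are balanced and have connected graphs.
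\end{proof}

\subsection*{Remaining proofs}

\begin{proof}[Proof of Proposition \ref{prop:five}]
The proof of Theorem \ref{thm:main} used only groups of at most three nodes to show that the nontrivial components are clans. By \eqref{eq:sum}, it suffices to show that a pair is balanced if its restrictions to sets of at most five nodes are. Take a smallest counterexample $U$. Its graph is connected, by \eqref{eq:triple} and \eqref{eq:sum}.

Let $S$ be a connected set of three nodes. By Lemma \ref{lem:basic}(a), some residue-free $q\in L(S)$ has leading term $\prod_{j\in S}y_j$. Apply Lemma \ref{lem:basic}(b) to the restrictions to $S$ together with one node or one edge. It shows that $q$ is constant on $\rows(C)$ for each component $C$ of $U\setminus S$. The residues of $q\prod_{j\notin S}y_j$ on $\rows(C)$ therefore add up to a multiple of $p_B(C)-p_{\tB}(C)=0$, and those on $\rows(S)$ vanish. By minimality, every monomial other than $\prod_{j\in U}y_j$ has residue sum zero. Hence so does that monomial, a contradiction.
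\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noties}]
Let $(B,\tB)$ be balanced, where $B$ has no ties and $\tB\neq B$. By \eqref{eq:triple}, $\Gamma$ is connected. In a gluing on at least five nodes, one of $C_1,C_2$ has two nodes, and their rows give a tie. Slides at $K$ do not affect those rows. So Theorem \ref{thm:structure} gives (a).

Curve pairs depend holomorphically on at most $3m+2$ complex parameters. For a book pair with connected graph, $(D_{jk},D_{jl})\neq0$ for each $j\in J$, so the linear equation in $(B_{jk},B_{jl})$ is nontrivial. Such pairs depend on at most $3(m-2)+4+3+(m-2)=4m-1$ parameters. Both counts are below $m(m-1)$ when $m\ge5$. Matrices with ties form a null set. Hence the set of all $B$ with a balanced partner $\tB\neq B$ is null in $\C^{m(m-1)}$. It is constructible by Chevalley's theorem, so it lies in a proper algebraic subset. This proves (b).
\end{proof}

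\begin{proof}[Proof of Theorem \ref{thm:null}]
For $S\subseteq V_L$, let $\Pi(S)$ be the vector of probabilities of the groups with $G\cap V_L=S$, indexed by the followers present. Let $\pi(S)$ be the sum of its entries, and put $H(S)=\Pi(S)-\pi(S)\nu_0$. Since $\Pi(\emptyset)=w_0\nu_0$, the two distributions agree if and only if $\tilde w_0=w_0$, $\tilde\nu_0=\nu_0$, $\tilde\pi=\pi$ and $\tilde H=H$. For every parameter, $H(\{i\})=h_i$. So (a) is necessary, and we assume it from now on. Direct calculation gives
\[
\pi(S)=p_{B^+}(S\cup\{0\})\prod_{j\in S\cup\{0\}}\sigma_j,\qquad
H(S)=\Big(\prod_{j\in S}\sigma_j\Big)\sum_{i\in S}\frac{h_i}{\sigma_i}\prod_{j\in S\setminus\{i\}}B^+_{ij}.
\]
In particular $\ell(H(S))=p_{B^+}(S)\prod_{j\in S}\sigma_j$. Thus $\tilde\pi=\pi$ and $\ell(\tilde H)=\ell(H)$ hold exactly when $(B^+,\tB^+)$ is balanced. By \eqref{eq:triple}, \eqref{eq:sum} and Theorem \ref{thm:structure}, this is condition (b).

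Given (b), the equality $\tilde H(\{i,j\})=H(\{i,j\})$ reads $(\tB^+_{ij}-B^+_{ij})(h_i/\sigma_i-h_j/\sigma_j)=0$, which is (c). Conversely, under (c) the vector $h_i/\sigma_i$ is constant on each component of the graph of the pair restricted to $V_L$. Splitting $\tilde H(S)-H(S)$ over these components as in \eqref{eq:sum} shows that it vanishes.

Finally, $B^+$ and the quantities in (a) determine all $a_{ij}$, $w_i$ and $\nu_i$, and hence the parameter.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:null}]
Let $\ell$ pick out the entry in which the follower $n$ is present. Then $\sigma_i=w_i(A_{in}-A_{0n})$, and $B^+$ is an $n\times n$ matrix that depends rationally on the parameter. Every matrix with entries greater than $2$ occurs. To see this, take $w_0=1/2$, $A_{0n}=0$, $A_{in}=2/B^+_{i0}$, $w_i=w$ for all leaders, and $a_{ij}=\sigma_jB^+_{ij}$. Then $\sum_i\rho_i$ increases from $1/2$ to infinity with $w$, so it equals one for some $w>0$. For $n\ge5$, the polynomial of Theorem \ref{thm:noties}(b) therefore pulls back to a nonzero rational function. Off its zero set, Theorem \ref{thm:null} gives identifiability wherever (i)--(iii) hold.

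For $n=2,3,4$ there are $n^2$ parameters and only $2^n-1$ free probabilities, and we conclude as in Corollary \ref{cor:generic}.
\end{proof}

\end{document}
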